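\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{The optimal logarithmic rate for anisotropic inclusions in EIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let an unknown metric $h$ replace a known Lipschitz metric on a subdomain $\Sigma$ of a compact manifold of dimension $n\geq3$. We show that if $h$ is $C^s$ near $\D\Sigma$, for any $s>0$, then local boundary measurements with error $\delta$ determine the metric induced on $\D\Sigma$, and the whole Dirichlet--Neumann map of $(\Sigma,h)$, with error $|\log\delta|^{-s}$. In particular the unspecified exponent in an estimate of Cristina and P\"aiv\"arinta can be taken to be $1$. The rate is attained by pairs of inclusions in every geometry that is analytic near one point of the interface. In dimension three we also construct a reflectionless interface, which attains the rate although one of the two media is flat across $\D\Sigma$.
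\end{abstract}
\maketitle

In electrical impedance tomography one tries to recover a conductivity from voltages and currents measured at the boundary. In dimension $n\geq3$ an anisotropic conductivity is the same thing as a Riemannian metric $g$, and the measurements form the Dirichlet--Neumann (DN) map
\[
\Lambda_{\M,g}(F_1)(F_2)=\int_\M du_1\wedge\star_g du_2,
\]
where $u_j$ is the harmonic extension of $F_j\in H^{1/2}(\D\M)$. This makes sense for bounded measurable metrics, so the metric may jump across an inclusion.

Throughout, $\M$ is a compact connected smooth manifold with boundary, $n=\dim\M\geq3$, and $\Sigma$ is a compact smooth $n$-dimensional submanifold of its interior, with boundary $\iota:S\to\Sigma$. We put $\Omega=\M\setminus\Sigma$. Voltages are applied on an open set $\Gamma_1\subset\D\M$ and currents are measured on an open set $\Gamma_2\subset\D\M$. These sets may be disjoint, but each component of $\Omega$ must meet both. We fix a collar $S\times[-1,1]$ in the interior of $\M$, with coordinates $(x,t)$, in which $\Sigma=\{t\geq0\}$, and we set $t=1$ on the rest of $\Sigma$. Norms refer to a smooth metric $g_0$ which is a product on the collar. For $s=m+\alpha$, with $m\geq0$ an integer and $0<\alpha\leq1$, the symbol $C^s$ means $C^{m,\alpha}$. Thus $s=1$ is the Lipschitz class.

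A metric $g$ on $\overline\Omega$ and a measurable metric $h$ on $\Sigma$ are called \emph{admissible} if both lie between $g_0/K$ and $Kg_0$, and
\[
\|g\|_{C^{0,1}(\overline\Omega)}\leq K,\qquad \|h\|_{C^s(S\times[0,1])}\leq K.
\]
We write $\Lambda_{g,h}$ for the DN map of the metric equal to $g$ on $\Omega$ and to $h$ on $\Sigma$. Let $H_\Gamma$ be the closure in $H^{1/2}(\D\M)$ of the functions supported in $\Gamma$, and let $\|\cdot\|_{\Gamma_1,\Gamma_2}$ be the norm of a bilinear form on $H_{\Gamma_1}\times H_{\Gamma_2}$. Without a subscript, the norm of a form is taken on all of $H^{1/2}\times H^{1/2}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $s>0$, let $g$, $h_1$ and $h_2$ be admissible, and suppose that
\[
\|\Lambda_{g,h_1}-\Lambda_{g,h_2}\|_{\Gamma_1,\Gamma_2}\leq\delta,\qquad 0<\delta\leq1/2.
\]
Then
\begin{equation}\label{eq:main}
\sup_S|\iota^*h_1-\iota^*h_2|+\|\Lambda_{\Sigma,h_1}-\Lambda_{\Sigma,h_2}\|\leq C|\log\delta|^{-s}.
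\end{equation}
Moreover there is a $C^{s+1}$ diffeomorphism $\Phi$ of $\Sigma$, fixing $S$ pointwise, such that
\begin{equation}\label{eq:layer}
|h_1-\Phi^*h_2|\leq C\big(|\log\delta|^{-1}+t\big)^s\quad\text{on }\Sigma.
\end{equation}
The constant $C$ depends only on $\M,\Sigma,\Gamma_1,\Gamma_2,K,s$ and the choice of collar and $g_0$.
\end{thm}

The rate cannot be improved, even with full data.

\begin{thm}\label{thm:sharp}
Let $g$ and $h$ be admissible. Suppose that some point of $S$ has a smooth chart in which $\Sigma=\{y_n\geq0\}$, and $g$ and $h$ are restrictions of real-analytic metrics. For every $\kappa>0$ there are $c,C>0$ with the following property. For all large integers $N$ there are metrics $h_1,h_2$ conformal to $h$, with $\|h_j-h\|_{C^s(\Sigma)}\leq\kappa$ and
\[
\sup_S|\iota^*h_1-\iota^*h_2|\geq cN^{-s},\qquad\|\Lambda_{g,h_1}-\Lambda_{g,h_2}\|\leq Ce^{-cN}.
\]
\end{thm}

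Here both metrics oscillate on $S$. In dimension three one of them may agree with a flat background near $S$. Let $\TT^2=(\RR/2\pi\mathbb Z)^2$, and let $(\M,g)$ be a smooth Riemannian manifold which contains the flat cylinder $\TT^2\times[-1,2]$, with $\D\M=\TT^2\times\{-1\}$. Let $\Omega=\TT^2\times[-1,0)$.

\begin{thm}\label{thm:flat}
For all $s,\kappa>0$ there are $c,C>0$ with the following property. For all large integers $N$ there is a smooth metric $h$ on $\Sigma$, equal to $g$ outside $\TT^2\times[0,1/2]$, with
\[
\|h-g\|_{C^s(\Sigma)}\leq\kappa,\qquad\sup_S|\iota^*h-\iota^*g|\geq cN^{-s},
\]
for which the following hold.
\begin{enumerate}
\item[(i)] If $\M$ is the flat half-cylinder $\TT^2\times[-1,\infty)$, and solutions are required to have finite energy, then $\|\Lambda_{g,h}-\Lambda_{\M,g}\|\leq Ce^{-N/2}$.
\item[(ii)] If $\M$ is compact, then $\|\Lambda_{g,h}-\Lambda_{g,h'}\|\leq Ce^{-N/2}$, where $h'$ is obtained from $g$ by inserting the same perturbation one unit deeper. In particular $h'=g$ on $\TT^2\times[0,1)$.
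\end{enumerate}
\end{thm}

One case is left open. If $\M$ is compact and $h_2$ is the restriction of a fixed smooth metric $g$ on $\M$, then Theorem \ref{thm:main} gives the exponent $s$, but we do not prove that this exponent is optimal under that restriction.

The problem was studied by Cristina and P\"aiv\"arinta \cite{CP}. For $C^3$ metrics, full data, and $h$ with a given Lipschitz constant, their Theorem 1 bounds $\sup_S|h-g|$ by $C_1|\log\delta|^{-1/C_2}$, with $C_2$ unspecified and dependent on the a priori data. That bound has to be read modulo diffeomorphisms. Indeed, if $\Phi$ is a diffeomorphism of $\Sigma$ equal to $(x,2t)$ near $S$, then $h=\Phi^*g$ gives the same data as $g$ but differs from $g$ on $S$. Theorem \ref{thm:main} with $s=1$ and $h_2=g$ shows that, so read, it holds with $C_2=1$. Our smoothness assumption on $(\M,\Sigma)$ is no loss, since a $C^4$ pair is $C^4$ diffeomorphic to a smooth one. Cavities of $\Sigma$ can be counted as part of $\Sigma$, since no regularity is required away from $S$.

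R\"uland and Salo \cite{RS} proved a quantitative Runge theorem for Lipschitz coefficients and local data, again with an unspecified exponent. For scalar conductivities, Alessandrini and Kim \cite{AK} obtained H\"older stability for the DN map of an inner domain when the conductivity is known on both sides of its boundary. In \eqref{eq:main} the unknown metric reaches the boundary. Logarithmic estimates for the shape of an inclusion are in \cite{ADC,FS}, and boundary determination from the DN map of $\Sigma$ itself goes back to \cite{SU,LU,KY}. Exponential instability was discovered by Mandache \cite{M}; see also \cite{DR,KRS}. Uniqueness for smooth metrics has recently been proved in general \cite{O,CFKU}. Those theorems are qualitative and are not used here.

As in \cite{CP}, we approximate oscillating functions on $S$ by traces of harmonic functions. Let $\|\cdot\|_a$ denote the $H^a$ norm, and let
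\[
\F_N=\{f\in H^1(S):\ \|f\|_{1/2}\leq1,\ \|f\|_1\leq N^{1/2}\}
\]
be the functions of frequency at most $N$. Let $\E F$ be the harmonic extension of $F$ to $\M$ for the metric formed from $g$ and $h$.

\begin{thm}\label{thm:density}
Let $g$ and $h$ be admissible and let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$. For each $\eta>0$ there is a number $A$, depending only on $\eta$ and the a priori data, such that for all $N\geq1$ and $f\in\F_N$ there is an $F\in H_\Gamma$ with
\[
\|\E F|_S-f\|_{1/2}\leq\eta,\qquad\|F\|_{1/2}\leq e^{AN}.
\]
\end{thm}

This follows from the duality argument of \cite{RS} and a frequency function in the manner of \cite{GL}; a related quotient is used in \cite{CP}. The main new point is that $\eta$ need not tend to zero. We show that the norm of a difference $T$ of two DN maps is controlled, up to an error $N^{-s}$, by its values on $\F_N$. The approximation error $\eta\|T\|$ can then be absorbed, and no power of the logarithm is lost.

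Theorem \ref{thm:sharp} is proved by a complex deformation, an idea familiar from \cite{AC}. Theorem \ref{thm:flat} rests on an exact duality for a certain regluing of the flat cylinder, which is a three-dimensional analogue of the planar duality of Keller \cite{Ke}.

\section{Preliminaries}
We use $\|f\|_a=\|(1+\Delta_S)^{a/2}f\|_{L^2(S)}$, where $\Delta_S\geq0$ is the Laplacian of $\iota^*g_0$. Integrals are taken with respect to $g_0$. We fix the integer $k=m+2$, so that $k>s$. Standard elliptic estimates \cite{GT} are used without comment.

The conductivity $\sigma$ of a metric $h$ is defined by $\sigma(du,dv)\,d\vol_{g_0}=du\wedge\star_hdv$. Since $n\geq3$, each of $h$ and $\sigma$ is a smooth pointwise function of the other. Hence $|h_1-h_2|$ and $|\sigma_1-\sigma_2|$ are comparable. We put
\[
q=\sigma_1-\sigma_2,\qquad T=\Lambda_{\Sigma,h_1}-\Lambda_{\Sigma,h_2}.
\]
If $u_j$ is the $h_j$-harmonic extension of $f_j$ to $\Sigma$, the weak form of the equations gives
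\begin{equation}\label{eq:id1}
T(f_1)(f_2)=\int_\Sigma q(du_1,du_2).
\end{equation}
The same identity on $\M$, with $\E_j$ the extension operator for $g$ and $h_j$, gives
\begin{equation}\label{eq:id2}
(\Lambda_{g,h_1}-\Lambda_{g,h_2})(F_1)(F_2)=T(\E_1F_1|_S)(\E_2F_2|_S).
\end{equation}
Extending $\sigma$ and mollifying at scale $1/N$ with a kernel having vanishing moments, we obtain for each $N\geq1$ a tensor $\sigma'$, equal to $\sigma$ outside $S\times[0,1]$, with
\begin{equation}\label{eq:moll}
|\sigma'-\sigma|\leq CN^{-s},\qquad\|\sigma'\|_{C^k(S\times[0,1])}\leq CN^{k-s}.
\end{equation}
For large $N$ it is uniformly elliptic.

We quote the following form of stability for the Cauchy problem. It is \cite[Theorem 1.7]{ARRV} in a boundary chart, followed by \cite[Theorem 5.1]{ARRV} in finitely many interior charts, and Caccioppoli's inequality.

\begin{lem}\label{lem:cauchy}
Let $w$ be $g$-harmonic in $\Omega$, with $w=0$ on $\D\M$ and $\|w\|_{H^1(\Omega)}\leq1$. Suppose its conormal derivative has norm at most $\varepsilon\leq1$ in the dual of $H_\Gamma$, where $\Gamma$ is $\Gamma_1$ or $\Gamma_2$. Then
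$\|w\|_{H^1(S\times(-1,-1/2))}\leq C\varepsilon^\theta$, where $C$ and $\theta>0$ depend only on the a priori data.
\end{lem}

Boundary normal coordinates lose derivatives. The next lemma is a substitute that does not.

\begin{lem}\label{lem:gauge}
For each admissible $h$ there is a diffeomorphism $\Phi$ of $\Sigma$, equal to the identity on $S$ and on $\{t\geq1/2\}$, with $\|\Phi^{\pm1}\|_{C^{s+1}}\leq C$, such that the conductivity of $\Phi^*h$ satisfies
\begin{equation}\label{eq:gauge}
|\sigma(dt,\cdot)-\D_t|\leq Ct^s\quad\text{on }S\times[0,1].
\end{equation}
\end{lem}
\begin{proof}
Write $Z=\sigma(dt,\cdot)$. For $l=0,\dots,m$ in turn we change variables so that $Z=\D_t+o(t^l)$. Since $Z$ stays bounded in $C^s$, Taylor's formula then gives \eqref{eq:gauge}.

Let $V$ be a $C^{s-l}$ section of $T\Sigma|_S$. In coordinates put
\[
W(x,t)=t^{l+1}\int\zeta(y)V(x-ty)\,dy,\qquad\zeta\in C_c^\infty,\quad\int\zeta=1.
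\]
When the integral is differentiated, the first $m-l$ derivatives can be put on $V$. Each further one changes the kernel and costs a factor $t^{-1}$. Thus a derivative of $W$ of order $m+1$ is a sum of terms $\int\tilde\zeta(y)\D^\beta V(x-ty)\,dy$ with $|\beta|=m-l$, and these are $C^{0,\alpha}$. With a partition of unity and a cutoff we get a $C^{s+1}$ vector field $W=t^{l+1}(V+o(1))$ supported in $\{t<1/2\}$.

Its time-one flow $\Phi$ is bounded in $C^{s+1}$, as is $\Phi^{-1}$, and
\[
\Phi=\mathrm{id}+O(t^{l+1}),\qquad d\Phi=G+o(t^l),\qquad G=\exp\big((l+1)t^l\,V\otimes dt\big).
\]
The conductivity of $\Phi^*h$ is therefore $(\det G)\,G^{-1}\sigma G^{-T}+o(t^l)$. As $G^{-T}dt=dt/\det G$, the new field $Z$ is $G^{-1}Z+o(t^l)$.

For $l=0$ let $z=dt(Z)>0$ on $S$ and take $V=\frac{\log z}{z-1}(Z-\D_t)$. Then $G\D_t=Z$ on $S$, as required. For $l\geq1$ we already have $Z=\D_t+t^lY+o(t^l)$ with $Y\in C^{s-l}(S)$, and we take $V=Y/(l+1)$.
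\end{proof}

Replacing $h$ by $\Phi^*h$ changes neither $\Lambda_{\Sigma,h}$ nor $\Lambda_{g,h}$, and preserves admissibility with a larger $K$. We next show that boundary values of frequency at least $N$ penetrate only to depth $1/N$.

\begin{lem}\label{lem:decay}
Let $h$ be admissible and let $u$ be the $h$-harmonic extension of $f$ to $\Sigma$. For $N\geq1$,
\[
\|(1+Nt)^sdu\|_{L^2(\Sigma)}\leq C\big(\|f\|_{1/2}+N^k\|f\|_{1/2-k}\big).
\]
\end{lem}
\begin{proof}
We may assume $N$ is large. Let $u'$ be the extension of $f$ for the conductivity $\sigma'$ of \eqref{eq:moll}. Then $\|d(u-u')\|_{L^2}\leq CN^{-s}\|f\|_{1/2}$, so it suffices to treat $u'$. Put $r_0=N^{s/k-1}$. We claim that
\begin{equation}\label{eq:tail}
\|du'\|_{L^2(t>r)}\leq Cr^{-k}\|f\|_{1/2-k},\qquad0<r\leq r_0.
\end{equation}

Let $Y$ be a vector field supported in $\{t>r\}$ with $\|Y\|_{L^2}=1$. Let $z\in H^1_0(\Sigma)$ solve $\int\sigma'(dz,d\varphi)=\int d\varphi(Y)$ for all $\varphi\in H^1_0(\Sigma)$. Then $\|dz\|_{L^2}\leq C$ and $\int\sigma'(dz,du')=0$. The field $Y-\sigma'(dz,\cdot)$ is divergence free, so
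\[
\int_\Sigma du'(Y)=\int_Sf\,\sigma'(dz,dt).
\]
By \eqref{eq:moll} and interpolation, $r^j\|\sigma'\|_{C^j}\leq C$ for $j\leq k$. On half-balls of radius $r$ centred on $S$, the function $z$ is $\sigma'$-harmonic and vanishes on the flat part. We rescale these half-balls to unit size, apply the $H^{k+1}$ boundary estimate, and sum over a cover with bounded overlap. This gives $\|\nabla^jdz\|_{L^2(t<r/4)}\leq Cr^{-j}$ for $j\leq k$. Cutting off at scale $r$ and using the trace theorem, we get $\|\sigma'(dz,dt)\|_{k-1/2}\leq Cr^{-k}$. This proves \eqref{eq:tail}.

It follows that $\|du'\|_{L^2(t>r)}\leq C(r^{-k}+N^{k-s})\|f\|_{1/2-k}$ for all $0<r<1$. Multiply by $(Nr)^s$ and sum over dyadic $r\in[1/(2N),1)$. Since $k>s$, the sum is at most $CN^k\|f\|_{1/2-k}$. The region $t\leq1/N$ contributes at most $C\|f\|_{1/2}$.
\end{proof}

\section{The frequency function}
A harmonic function which is exponentially small at a fixed distance from $S$ must oscillate on $S$.

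\begin{lem}\label{lem:freq}
Let $w$ be $g$-harmonic in $S\times(-1,0)$, with $H^1$ norm at most $1$. If $\|w\|_{H^1(S\times(-1,-1/2))}\leq\varepsilon\leq1/2$, then $\|w\|_{L^2(S)}^2\leq C/|\log\varepsilon|$.
\end{lem}
\begin{proof}
Use the variable $r=-t$, and write $S_r$ for its level sets. Let $v$ be harmonic in the collar $0<r<1$, with $v=w$ on $S_0$ and $v=0$ on $S_1$. Then $\|v-w\|_{H^1}\leq C\varepsilon$. Let $\sigma$ be the conductivity of $g$, and put $\mu=\sigma(dr,dr)$ and $Z=\sigma(dr,\cdot)/\mu$. Define
\[
H(r)=\int_{S_r}\mu v^2,\qquad I(r)=\int_r^1\!\!\int_{S_{r'}}\sigma(dv,dv)\,dr'=-\int_{S_r}\mu\,v\,Zv.
\]
Then $I(0)\leq C$ and $H(1/2)\leq C\varepsilon^2$. Since $\sigma$ is Lipschitz, $v\in H^2_{\mathrm{loc}}$, and
\[
H'=\int_{S_r}\dv(\mu v^2Z)=-2I+O(H).
\]
Let $\chi(r)$ be a cutoff equal to $1$ on $[0,1/2]$ and to $0$ near $1$. The Rellich identity reads
\[
\dv\big(\sigma(dv,dv)\chi Z-2\chi(Zv)\,\sigma(dv,\cdot)\big)=O(|dv|^2).
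\]
Integrating it over $\{r'>r\}$ gives, for almost every $r\leq1/2$,
\[
I'=-\int_{S_r}\sigma(dv,dv)=-2\int_{S_r}\mu(Zv)^2+O(I).
\]
We may assume $H(0)>0$. While $H>0$ we also have $I>0$, and $I^2\leq H\int_{S_r}\mu(Zv)^2$ by the Cauchy--Schwarz inequality. Hence $(\log(I/H))'\leq C$, and so $I/H\leq C/H(0)$. Therefore $(\log H)'\geq-C/H(0)$. In particular $H$ stays positive on $[0,1/2]$, and
\[
C\varepsilon^2\geq H(0)e^{-C/H(0)}\geq e^{-(C+1)/H(0)}.
\]
Taking logarithms proves the lemma for small $\varepsilon$. For other $\varepsilon$ it is trivial.
\end{proof}

\section{The difference of two Dirichlet--Neumann maps}
In this section $h_1$ and $h_2$ are admissible and both satisfy \eqref{eq:gauge}. For $N\geq1$ put
\[
X(N)=\max_{S\times[0,1/N]}|q|,\qquad\|T\|_N=\sup_{f_1,f_2\in\F_N}|T(f_1)(f_2)|.
\]
On the collar, $q$ differs by $O(t^s)$ from its Taylor polynomial of degree $m$ in $t$. That polynomial is bounded by $X(N)+CN^{-s}$ on $[0,1/N]$. Consequently
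\begin{equation}\label{eq:growth}
|q|\leq C\big(X(N)+N^{-s}\big)(1+Nt)^s\quad\text{on }\Sigma.
\end{equation}
Off the collar this holds because $t=1$ there.

\begin{lem}\label{lem:lower}
For all $N\geq1$ we have $X(N)\leq C(\|T\|_N+N^{-s})$.
\end{lem}
\begin{proof}
Suppose not. Then there is a sequence of pairs $h_1,h_2$ with common bounds, and of numbers $N$, along which
\[
\|T\|_N+N^{-s}=o(X),\qquad X=X(N).
\]
We suppress the index and pass to subsequences freely. Since $X$ is bounded, $N\to\infty$.

\emph{Step 1: the limit of $q/X$.} Let the maximum $X$ be attained at $(x_*,t_*)$. The points $x_*$ converge. Near their limit choose coordinates on $S$ in which the volume is Lebesgue measure, and put $y=N(x-x_*,t)$. In these variables the components of $\sigma_j$ converge locally uniformly on $\overline{\RR^n_+}$ to a constant positive matrix $a_j$, with $a_j(dy_n,\cdot)=\D_n$.

By \eqref{eq:growth} the components of $q/X$ are bounded by $C(1+y_n)^s$. The $\alpha$-H\"older seminorms of their $m$-th derivatives in $y$ are $O(N^{-s}/X)$, which tends to zero. So they converge locally uniformly to a polynomial tensor $p$ of degree at most $m$. It is nonzero, by the choice of $(x_*,t_*)$. It is bounded in $(y_1,\dots,y_{n-1})$ for fixed $y_n$, hence depends only on $y_n$. By \eqref{eq:gauge} it satisfies $p(dy_n,\cdot)=0$. Thus $p=\sum_{i\leq m}y_n^ip_i$, with constant tangential tensors $p_i$.

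\emph{Step 2: test functions.} Let $\psi\in C_c^\infty(\RR^{n-1})$ be real, let $\varphi=\Delta^k\psi$, and let $f(x)=N^{(n-2)/2}\varphi(N(x-x_*))$. Constants may now depend on $\psi$. Since $\hat\varphi(\xi)=O(|\xi|^{2k})$,
\[
\|f\|_a\leq CN^{a-1/2}\qquad\text{for }a=1,\ 1/2,\ 1/2-k.
\]
Hence $|T(f)(f)|\leq C\|T\|_N=o(X)$. By Lemma \ref{lem:decay}, the $h_j$-harmonic extensions $u_j$ of $f$ satisfy
\begin{equation}\label{eq:weighted}
\|(1+Nt)^sdu_j\|_{L^2}\leq C.
\end{equation}

Put $|\xi|_j=a_j(\xi,\xi)^{1/2}$. Let $v_j$ be the $a_j$-harmonic function on $\RR^n_+$ whose tangential Fourier transform is $\hat\varphi(\xi)e^{-|\xi|_jy_n}$. Both $(1+y_n)^sv_j$ and $(1+y_n)^sdv_j$ belong to $L^2$. Let $\chi$ be a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. For large $L$ put $v_j^L=\chi(y/L)v_j$ and $w_j=N^{(n-2)/2}v_j^L(y)$. We regard $w_j$ as a function on $\Sigma$; its trace is $f$. We claim that, for fixed $L$,
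\begin{equation}\label{eq:close}
\limsup\|d(w_j-u_j)\|_{L^2(\Sigma)}\leq C\|d(v_j^L-v_j)\|_{L^2(\RR^n_+)}.
\end{equation}

Indeed $z=w_j-u_j$ lies in $H^1_0(\Sigma)$, so $\int\sigma_j(dz,dz)=\int\sigma_j(dw_j,dz)$. Let $\tilde z(y)=\chi(y/2L)N^{-(n-2)/2}z$. Since $z$ vanishes on $S$, Poincar\'e's inequality gives $\|d\tilde z\|_{L^2}\leq C\|dz\|_{L^2}$, with $C$ independent of $L$. Moreover
\[
\int\sigma_j(dw_j,dz)=\int a_j(dv_j^L,d\tilde z)+o(1)\|dz\|_{L^2},
\]
and $\int a_j(dv_j,d\tilde z)=0$. This proves \eqref{eq:close}.

\emph{Step 3: passage to the limit.} By \eqref{eq:id1},
\[
T(f)(f)=\int q(dw_1,dw_2)+\int q\big(du_1,d(u_2-w_2)\big)+\int q\big(d(u_1-w_1),dw_2\big).
\]
Divide by $X$. The first term converges to $\int p(dv_1^L,dv_2^L)$. By \eqref{eq:growth}, \eqref{eq:weighted}, \eqref{eq:close} and the weighted bounds for $v_2$, the other two are asymptotically at most $C\sum_j\|d(v_j^L-v_j)\|_{L^2}$. Letting $L\to\infty$ gives $\int p(dv_1,dv_2)=0$. By Plancherel's theorem,
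\[
\int_{\RR^{n-1}}|\xi|^{4k}|\hat\psi(\xi)|^2\sum_{i\leq m}\frac{i!\,p_i(\xi,\xi)}{(|\xi|_1+|\xi|_2)^{i+1}}\,d\xi=0.
\]
This holds for all real $\psi\in C_c^\infty$, hence for all real Schwartz functions. The sum is even in $\xi$, and $|\hat\psi|^2$ can be concentrated near any pair $\pm\xi_0\neq0$. So the sum vanishes identically. Its terms have distinct degrees of homogeneity, so every $p_i$ is zero. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:bernstein}
For all $N\geq1$ we have $\|T\|\leq C_0(\|T\|_N+N^{-s})$, where $C_0$ depends only on the a priori data.
\end{lem}
\begin{proof}
Let $P$ be the spectral projection of $(1+\Delta_S)^{1/2}$ onto $[1,N]$, and let $\|f_j\|_{1/2}\leq1$. Then $Pf_j\in\F_N$ and $\|(1-P)f_j\|_{1/2-k}\leq N^{-k}$. By \eqref{eq:id1}, \eqref{eq:growth} and Lemma \ref{lem:decay},
\[
|T((1-P)f_1)(f_2)|+|T(Pf_1)((1-P)f_2)|\leq C\big(X(N)+N^{-s}\big).
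\]
The remaining term $T(Pf_1)(Pf_2)$ is bounded by $\|T\|_N$. Now apply Lemma \ref{lem:lower}.
\end{proof}

\section{A reflectionless interface}
Let $D=\sqrt\Delta$ on $\TT^2$. Let $\HH$ be the space of complex $H^{1/2}$ functions modulo constants, with inner product $\langle f,f'\rangle=\int(Df)\overline{f'}$. Adjoints in this section are taken in $\HH$. An orthonormal basis is
\[
E_\xi=(2\pi)^{-1}|\xi|^{-1/2}e^{i\xi\cdot x},\qquad\xi\in\mathbb Z^2\setminus\{0\}.
\]
Let $\Pi$ be the projection onto the modes $|\xi|<N/2$. Let $\phi_\epsilon$ be the flow of
\[
V=\cos(Nx_1)\,\D_1+\sin(Nx_1)\,\D_2,
\]
and put $Uf=f\circ\phi_{-\epsilon}$. This operator is bounded and invertible on $\HH$. We define three operators of norm at most $1$:
\[
\rho=(1-U^*U)(1+U^*U)^{-1},\quad\rho'=(UU^*-1)(UU^*+1)^{-1},\quad\tau=2U(1+U^*U)^{-1}.
\]
They will be the reflection and transmission coefficients of a flat cylinder which has been cut and reglued by $\phi_\epsilon$.

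\begin{lem}\label{lem:dual}
For every real $\epsilon$ we have $\Pi\rho\Pi=\Pi\rho'\Pi=0$, and $\Pi\tau\Pi$ is a Fourier multiplier.
\end{lem}
\begin{proof}
All three operators commute with translations in $x_2$ and with translation by $2\pi/N$ in $x_1$. Distinct modes with $|\xi|<N/2$ carry distinct characters of this group. So the three compressions are diagonal. It remains to show that the diagonal entries of $\rho$ and $\rho'$ vanish.

Put $\nu=(N,0)$, $\omega_\xi=(\xi_1-i\xi_2)/|\xi|$ and $b_\xi=(|\xi||\xi+\nu|)^{1/2}$. From
\[
2V=e^{iNx_1}(\D_1-i\D_2)+e^{-iNx_1}(\D_1+i\D_2)
\]
we see that the only nonzero matrix entries of $V$ are
\[
\langle VE_\xi,E_{\xi+\nu}\rangle=\tfrac i2b_\xi\omega_\xi,\qquad\langle VE_{\xi+\nu},E_\xi\rangle=\tfrac i2b_\xi\overline{\omega_{\xi+\nu}}.
\]
These have the same modulus. Choose unimodular numbers $c_\xi$ with $c_{\xi+\nu}=-\omega_\xi\omega_{\xi+\nu}c_\xi$ whenever $\xi$ and $\xi+\nu$ are nonzero. Let $J$ be the antiunitary involution with $JE_\xi=c_\xi E_\xi$. Then
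\[
\langle JVf,f'\rangle+\langle Jf,Vf'\rangle=0
\]
for smooth $f,f'$. Indeed, on basis vectors the left side vanishes unless $\{f,f'\}=\{E_\xi,E_{\xi+\nu}\}$, and then it equals
\[
-\tfrac i2b_\xi\big(\overline{\omega_\xi}\,c_{\xi+\nu}+\omega_{\xi+\nu}c_\xi\big)=0.
\]
It follows that $\langle JUf,Uf'\rangle$ has zero derivative in $\epsilon$, so $U^*JU=J$. Hence $JUJ=(U^*)^{-1}$ and $JU^*J=U^{-1}$. Conjugation by $J$ therefore inverts both $U^*U$ and $UU^*$, which gives $J\rho J=-\rho$ and $J\rho'J=-\rho'$. Thus
\[
\langle\rho E_\xi,E_\xi\rangle=\langle JE_\xi,J\rho E_\xi\rangle=-\langle E_\xi,\rho E_\xi\rangle.
\]
As $\rho$ is self-adjoint, this entry is zero. The same argument applies to $\rho'$.
\end{proof}

\section{The proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:density}]
Write $QF=\E F|_S$ for $F\in H_\Gamma$. The set of sums $f'+QF$ with $\|f'\|_{1/2}\leq\eta$ and $\|F\|_{1/2}\leq e^{AN}$ is closed and convex. By the Hahn--Banach theorem it contains $f$, provided that
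\begin{equation}\label{eq:HB}
|\ell(f)|\leq\eta+e^{AN}\|Q^*\ell\|
\end{equation}
for every functional $\ell$ of norm one on $H^{1/2}(S)$. This is clear if $\|Q^*\ell\|\geq e^{-AN}$, so assume the opposite.

Let $\sigma$ be the conductivity on all of $\M$. Let $w\in H^1_0(\M)$ solve
\[
\int_\M\sigma(dw,d\varphi)=\ell(\varphi|_S),\qquad\varphi\in H^1_0(\M).
\]
Then $\|w\|_{H^1}\leq C$ and $w$ is harmonic in $\Omega$. Take $\varphi=\E F-\tilde F$, where $\tilde F$ is an extension of $F$ vanishing near $\Sigma$. This gives $\ell(QF)=-\int\sigma(dw,d\tilde F)$, so $-Q^*\ell$ is the conormal derivative of $w$ on $\Gamma$. For large $A$, Lemmas \ref{lem:cauchy} and \ref{lem:freq} yield
\[
\|w\|_{L^2(S)}^2\leq C/(AN).
\]

Given a small $\beta>0$, use \eqref{eq:moll} to find $\sigma'$ with $|\sigma'-\sigma|\leq\beta$ which is Lipschitz, with norm at most $C_\beta$, on each half of the collar. Let $v\in H^1_0(\M)$ be $\sigma'$-harmonic off $S$ with trace $f$. The map taking $f$ to the jump of the conormal derivative of $v$ across $S$ is bounded from $H^{1/2}$ to $H^{-1/2}$. By $H^2$ regularity on each side it is also bounded from $H^{3/2}$ to $H^{1/2}$. By interpolation it is bounded from $H^1$ to $L^2$, with norm at most $C_\beta$. Therefore
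\[
|\ell(f)|=\Big|\int_\M\sigma(dw,dv)\Big|\leq C\beta+C_\beta\|f\|_1\|w\|_{L^2(S)}\leq C\beta+C_\beta A^{-1/2}.
\]
Choosing first $\beta$ and then $A$ gives \eqref{eq:HB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $h_j$ by $\Phi_j^*h_j$, with $\Phi_j$ from Lemma \ref{lem:gauge}. Let $f_1,f_2\in\F_N$ and $0<\eta\leq1$. Theorem \ref{thm:density} gives $F_j\in H_{\Gamma_j}$, of norm at most $e^{AN}$, with $\|\E_jF_j|_S-f_j\|_{1/2}\leq\eta$. By \eqref{eq:id2},
\[
\|T\|_N\leq e^{2AN}\delta+3\eta\|T\|.
\]
Take $\eta=1/(6C_0)$, where $C_0\geq1$ is the constant of Lemma \ref{lem:bernstein}. This fixes $A$, and that lemma gives
\[
\|T\|\leq2C_0\big(e^{2AN}\delta+N^{-s}\big)\qquad\text{for all }N\geq1.
\]
Now put $N=|\log\delta|/(4A)$. If $N<1$ the theorem is trivial. Otherwise $e^{2AN}\delta=\delta^{1/2}$, so $\|T\|\leq C|\log\delta|^{-s}$. Lemma \ref{lem:lower} gives $X(N)\leq CN^{-s}$, and then \eqref{eq:growth} gives $|q|\leq C(N^{-1}+t)^s$.

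Returning to the original metrics, we obtain \eqref{eq:layer} with $\Phi=\Phi_2\circ\Phi_1^{-1}$, because $t\circ\Phi_1^{-1}\leq Ct$. Since $\Phi$ fixes $S$, restricting \eqref{eq:layer} to $TS$ completes the proof of \eqref{eq:main}.
\end{proof}

Letting $N\to\infty$ in Lemma \ref{lem:lower} shows that $\sup_S|\iota^*h_1-\iota^*h_2|\leq C\|T\|$. Thus Theorem \ref{thm:sharp} shows that the bound for each of the two terms in \eqref{eq:main} is optimal.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Centre the chart at the given point. Since $n\geq3$, the $(y_1,y_2)$-plane lies in $S$. Fix a small circle about the origin in this plane. Near the circle use coordinates $(\theta,z)$, where $\theta$ is the polar angle and $z=((y_1^2+y_2^2)^{1/2},y_3,\dots,y_n)$. Choose smooth functions $a(z)$ and $\chi(z)$, compactly supported near the circle, with $0\leq a\leq1$, $a=1$ on the circle, and $\chi=1$ on the support of $a$. Let $\sigma$ be the conductivity on $\M$ formed from $g$ and $h$. For small fixed $\kappa'>0$ put
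\[
\gamma_b=1+\kappa'N^{-s}a\,1_\Sigma\cos(N\theta-b),\qquad b\in\RR.
\]
The conductivity $\gamma_b\sigma$ corresponds to $g$ on $\Omega$ and to $\gamma_b^{2/(n-2)}h$ on $\Sigma$. Let $h_1$ and $h_2$ be the metrics given by $b=0$ and $b=\pi$. Then $\|h_j-h\|_{C^s}\leq C\kappa'\leq\kappa$. Also $\gamma_0-\gamma_\pi=2\kappa'N^{-s}$ at $\theta=0$ on the circle, which gives the lower bound.

For real $\zeta$, the map $\Psi_\zeta(\theta,z)=(\theta+\zeta\chi(z),z)$ extends by the identity to a diffeomorphism of $\M$. It preserves $\Sigma$ and fixes $\D\M$, and $\gamma_{N\zeta}\circ\Psi_\zeta=\gamma_0$. Writing $\Lambda[\cdot]$ for the DN map of a conductivity, we get
\[
G(\zeta):=\Lambda[\gamma_{N\zeta}\sigma]=\Lambda[\gamma_0\,\Psi_\zeta^*\sigma].
\]
The first expression shows that $G$ has period $2\pi/N$. In our coordinates, with the volume density included in $\sigma$,
\[
\Psi_\zeta^*\sigma=(I-\zeta\,\D_\theta\otimes d\chi)\,\sigma(\theta+\zeta\chi,z)\,(I-\zeta\,\D_\theta\otimes d\chi)^T.
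\]
By analyticity this extends holomorphically, with values in $L^\infty$, to a disc $|\zeta|<2c$ which does not depend on $N$. For small $c$ it is bounded there and has uniformly positive real part. Since $1/2\leq\gamma_0\leq3/2$, the Lax--Milgram theorem shows that $G$ is holomorphic in this disc, with a bound independent of $N$.

The periodicity persists by the identity theorem. For large $N$ we may therefore shift the contour in the Fourier coefficients of $G$ to $\operatorname{Im}\zeta=\pm c$. The $j$-th coefficient then has norm at most $Ce^{-cN|j|}$. Hence $\|G(0)-G(\pi/N)\|\leq Ce^{-cN}$, which is the required upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Here $t\in[-1,2]$ denotes the coordinate of the flat cylinder. Let $\epsilon=\kappa'N^{-s-1}$ with $\kappa'>0$ small. Let $\chi$ be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1/2)$. For $a\in\{0,1\}$ let $\Sigma_a$ be the part of $\M$ at or beyond the level $t=a$. Define a diffeomorphism of $\Sigma_a$ by
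\[
\Phi_a(x,t)=(\phi_{\epsilon\chi(t-a)}(x),t),
\]
extended by the identity. Put $h=\Phi_0^*g$. Put $h'=\Phi_1^*g$ on $\Sigma_1$, and $h'=g$ elsewhere.

By scaling, $\phi_\epsilon(x)=x+\epsilon\,\Theta(\epsilon N,Nx_1)$, where $\Theta$ is a fixed smooth function, periodic in its second argument, with $\Theta(0,y)=(\cos y,\sin y)$. Hence $\|h-g\|_{C^j}\leq C_j\kappa'N^{j-s}$ for each integer $j$, and interpolation gives $\|h-g\|_{C^s}\leq\kappa$. At $x_1=t=0$ we have $h(\D_1,\D_2)=\epsilon N+O(\epsilon^2N^2)$, which gives the lower bound.

The energy form of the medium beyond a given level can be written as $\langle\Lambda f,f\rangle$, with $\Lambda\geq0$ a bounded operator on $\HH$. Put $\R=(1-\Lambda)(1+\Lambda)^{-1}$, so that $\|\R\|\leq1$. If we write $f=A+B$ and $\Lambda f=A-B$, then $B=\R A$. We follow $\R$ from the level $2$, where we call it $\R_2$, back to the boundary.

In a flat slab the total flux is zero, so the solution is $e^{-tD}A+e^{tD}B$ up to a constant, with $t$ measured from the near face. Crossing a slab of thickness $d$ therefore changes $\R$ to $e^{-dD}\R e^{-dD}$.

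The map $\Phi_a$ is an isometry from $(\Sigma_a,\Phi_a^*g)$ to $(\Sigma_a,g)$, with boundary value $\phi_\epsilon$. So inserting the perturbation at the level $a$ changes $\Lambda$ to $U^*\Lambda U$. If $A',B'$ are the amplitudes beyond the interface, the matching conditions are
\[
A'+B'=U(A+B),\qquad A-B=U^*(A'-B').
\]
They are solved by $B=\rho A+\tau^*B'$ and $A'=\tau A+\rho'B'$. Thus the operator $\R=e^{-(2-a)D}\R_2e^{-(2-a)D}$ is changed to
\[
\rho+\tau^*\R(1-\rho'\R)^{-1}\tau.
\]
Here $\|\R\|\leq e^{-2}$, and $\R=\Pi\R\Pi+O(e^{-N/2})$ in operator norm. Since $\Pi\rho'\Pi=0$ by Lemma \ref{lem:dual}, we get
\[
\R(1-\rho'\R)^{-1}=\Pi\R\Pi+O(e^{-N/2}).
\]
It remains to cross a slab of thickness $1+a$, and $e^{-(1+a)D}=e^{-(1+a)D}\Pi+O(e^{-N/2})$. By Lemma \ref{lem:dual}, $\Pi\rho\Pi=0$ and $\tau_0=\Pi\tau\Pi$ commutes with $D$. So at $\D\M$ we obtain
\[
\R=\tau_0^*\,e^{-3D}\R_2\,e^{-3D}\tau_0+O(e^{-N/2}).
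\]
The main term does not depend on $a$. At $\D\M$ we have $\|\R\|\leq e^{-2}$, so $\Lambda=(1-\R)(1+\R)^{-1}$ is a Lipschitz function of $\R$. This proves (ii). For the half-cylinder $\R_2=0$, and the unperturbed medium has $\R=0$ at every level. This proves (i).
\end{proof}

\end{document}
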